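\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\sk}{sk}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\simple}[1]{\mathrm{si}(#1)}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ca}[1]{\mathcal{#1}}
\def\Ksize{3\floor{h/2}+\floor{h/3}-1}

\title{A Short Proof of the Product Structure Theorem\\ for $h$-Framed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A product structure theorem places every graph of a class inside the strong product of a few simple graphs. Bekos, Da~Lozzo, Hlin\v{e}n\'y, and Kaufmann proved such a theorem for $h$-framed graphs, in which the factors are a planar graph of treewidth at most $3$, a path, and a clique on $\Ksize$ vertices.

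In this paper, we give a short, self-contained proof of their theorem, with the same bounds. We add a vertex inside each face of the skeleton and partition the resulting planar graph greedily into connected sets, so that the quotient is chordal. Its planarity and its treewidth then come for free, and no recursion on regions of the drawing is needed. The same construction gives the variant of the theorem that uses a power of a path.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Graph product structure theory began with a result of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW}: each planar graph is contained in $H\boxtimes P\boxtimes K_3$, for some path $P$ and some planar graph $H$ of treewidth at most $3$. This result has led to constant bounds on the queue number~\cite{DJMMUW} and on the non-repetitive chromatic number~\cite{DEJWW} of planar graphs, and to adjacency labelings of asymptotically optimal length~\cite{DEGJMM}.

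Among its extensions to graphs with crossings, we are concerned with the one for \emph{$h$-framed graphs}~\cite{BDGGMR}. These arise from a biconnected plane graph with faces of size at most $h$ by drawing chords inside the faces. Bekos, Da~Lozzo, Hlin\v{e}n\'y, and Kaufmann~\cite{BDHK} showed that the planar theorem carries over to them once $K_3$ is replaced by a clique of size $\Ksize$. Independently, Dujmovi\'c, Morin, and Wood~\cite{DMW} obtained a clique of size $3\floor{h/2}+h-3$, which is larger for every $h\geq4$, and Distel et al.~\cite{DHHW} extended the latter result to surfaces. We know of no proof of the smaller bound other than the one in~\cite{BDHK}.

That proof\footnote{Our description, and all statement numbers, refer to the arXiv version of~\cite{BDHK} of April 2022.} recurses on regions bounded by a cycle made of at most three paths, and splits each region along a face and up to three paths of a BFS tree. Its main difficulty is that a face can meet the bounding cycle many times. To control the new regions, it distinguishes a separable case from a general one, and in the latter it selects a minimal ``zone'' and triangulates it before applying Sperner's Lemma. In each of the two cases, a drawing and a tree-decomposition of the quotient are then assembled from those of the new regions.

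\myparagraph{Our contribution.}
We prove the theorem of~\cite{BDHK} (Theorem~\ref{thm:main} below) without any of these steps. We put a new vertex, called a \emph{center}, in each face, and remove connected sets from the resulting planar graph one at a time. Each set is taken from a component $D$ of what remains, and it obeys two rules: it is adjacent to all the earlier sets that are adjacent to $D$, and it may take a center only if it takes all the remaining vertices of that face. The quotient is planar because it is a minor. By the first rule it is chordal, and so it has treewidth at most $3$. By the second rule it accounts for all the crossing edges. We never have to describe the pieces that a set leaves behind, so it does not matter how often a face meets the earlier sets.

Several ingredients come from earlier work. The first rule is the one used by van den Heuvel et al.~\cite[Section~4]{HOQRS}, following Andreae~\cite{Andreae}, to decompose graphs excluding a complete minor. Partitions with a chordal quotient were studied by Reed and Seymour~\cite{RS}, and have been applied to product structure in~\cite{DHSW}. Coloring the vertices along a BFS tree, and joining a three-colored face to the earlier sets by tree paths, is the method of Pilipczuk and Siebertz~\cite{PS} and of~\cite{DJMMUW}. Dummy vertices serve in~\cite{DMW} to show that a quotient of a $1$-planar graph is planar. The layering and the three shapes of our sets follow~\cite{BDHK}; in particular, so does the use of the rarest color on a face, which gives the term $\floor{h/3}$. What we add is the combination of the two rules, together with a short argument (Claim~\ref{cl:face}) that finds the required face without a bounding cycle.

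\myparagraph{Consequences on related graph classes.}
We do not assume the planar theorem, which is the case $h=3$. For $h=4$ and $h=5$ the clique is $K_6$, and this covers the $1$-planar and the optimal $2$-planar graphs~\cite{BDHK}. We also recover the second structural theorem of~\cite{BDHK} (Theorem~\ref{thm:power} below). The bounds in~\cite[Section~4]{BDHK} on queue layouts and on non-repetitive and centered colorings use the decomposition only through these two theorems.

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are finite, and undefined terms are as in~\cite{Diestel}.

\myparagraph{Graphs.}
Graphs may have loops and parallel edges, and $\simple{G}$ is the simple graph underlying $G$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. We identify a component with its vertex set.

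\myparagraph{Topological graphs.}
The \emph{skeleton} $\sk(G)$ of a graph $G$ drawn in the plane is the spanning subgraph formed by the edges without crossings. The graph $G$ is \emph{$h$-framed} if $\sk(G)$ is biconnected and each of its faces, including the outer one, has size at most $h$.

We use the standard facts that minors of planar graphs are planar, that $K_5$ and $K_{3,3}$ are not planar, and that the faces of a loopless biconnected plane graph are bounded by cycles. We also use the duality between minimal cuts and cycles.

\begin{lemma}[see {\cite[Proposition~4.6.1]{Diestel}}]\label{lem:dual}
If the vertex set of a connected plane graph $N$ is partitioned into two connected sets, then the edges between these sets form a cycle in the dual of~$N$. That is, they can be listed as $e_1,\dots,e_s$ so that, for some pairwise distinct faces $\varphi_1,\dots,\varphi_s$ of $N$, the faces on the two sides of $e_j$ are $\varphi_j$ and $\varphi_{j+1}$ (indices modulo $s$).
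\end{lemma}

\myparagraph{Treewidth.}
We need only one fact about the treewidth $\tw(H)$ of a simple graph $H$: if $V(H)$ can be ordered so that the earlier neighbors of each vertex form a clique of size at most $3$, then $\tw(H)\leq3$. Indeed, each vertex in turn forms a new bag with its earlier neighbors, and this bag is attached to an existing bag containing that clique.

\myparagraph{Quotient graph.}
If $\ca R$ is a partition of $V(G)$, then $G/\ca R$ is the simple graph on $\ca R$ whose edges are the pairs of adjacent parts. When all parts are connected, it is a minor of $G$.

\myparagraph{Strong product.}
The graph $G_1\boxtimes\dots\boxtimes G_t$ has vertex set $V(G_1)\times\dots\times V(G_t)$, and two distinct tuples are adjacent if they are equal or adjacent in every coordinate.

\myparagraph{Layering.}
A \emph{layering} of $G$ is a partition of $V(G)$ into \emph{layers} $W_0,W_1,\dots$ such that the ends of every edge lie in the same layer or in consecutive layers.

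\section{Computing the Product Structure}
\label{sec:structure}

In this section we prove the following result.

\begin{theorem}[Bekos et al.~{\cite[Theorem~2]{BDHK}}]\label{thm:main}
For every $h\geq3$ and every $h$-framed graph $G$, simple or not, there are a planar graph $H$ with $\tw(H)\leq3$ and a path $P$ such that $\simple{G}$ is isomorphic to a subgraph of $H\boxtimes P\boxtimes K_{\Ksize}$.
\end{theorem}

We first fix a layering. Then we show in Lemma~\ref{lem:extend} how to choose one more part of a partition, and the theorem follows by iterating this choice.

Put $m=\floor{h/2}$ and $\ell=3m+\floor{h/3}-1$, so that $h\leq 2m+1$ and $3m\leq\ell$. We may assume that $G$ has at least three vertices. Let $S$ be $\sk(G)$ without its loops. (By biconnectivity, one side of such a loop contains no vertex, so its deletion creates no larger face.) Every face of $S$ is bounded by a cycle of length at most $h$, possibly of length two. No edge of $G$ crosses $S$, so \emph{the ends of each edge of $G$ lie on a common face of $S$}. We write $V(F)$ for the set of vertices on a face $F$.

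\myparagraph{Layering $G$.}
Fix a vertex $r$ and a BFS tree $T$ of $S$ rooted at $r$. A path is \emph{vertical} if it is the path in $T$ from a vertex to one of its ancestors. Let $d(v)$ be the distance from $r$ to $v$ in $S$, and set $W_i=\{v\in V(G):\floor{d(v)/m}=i\}$.

\begin{property}\label{prop:layering}
The sets $W_0,W_1,\dots$ form a layering of $G$, and a vertical path has at most $m$ vertices in each layer.
\end{property}
\begin{proof}
The ends $u,v$ of an edge of $G$ lie on a cycle of $S$ of length at most $h$, so $|d(u)-d(v)|\leq m$. On a vertical path, $d$ takes no value twice.
\end{proof}

\myparagraph{Partitioning $G$.}
Let $S^+$ be the plane graph obtained from $S$ by placing a new vertex $c_F$, the \emph{center} of $F$, in every face $F$ and joining it to all of $V(F)$. Centers belong to no layer. From now on, connectivity and adjacency of vertex sets refer to $S^+$.

\begin{definition}
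Let $\ca R$ be a family of disjoint connected subsets of $V(S^+)$, called \emph{parts}, with $\{r\}\in\ca R$, and let $X$ be their union. The family $\ca R$ is \emph{good} if the following hold:
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item\label{g:clique} for each component $D$ of $S^+-X$, the parts adjacent to $D$ are pairwise adjacent, and
\item\label{g:center} if $c_F\in X$, then $V(F)\subseteq X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extend}
Let $\ca R$ be a good family with union $X$, and let $D$ be a component of $S^+-X$. Then there is a connected set $Y\subseteq D$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{y:adjacent} $Y$ is adjacent to every part that is adjacent to $D$,
\item\label{y:center} if $c_F\in Y$, then $V(F)\subseteq X\cup Y$, and
\item\label{y:width} $Y$ has at most $\ell$ vertices in each layer.
\end{enumerate}
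\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ be the parts adjacent to $D$. Since $S^+$ is connected, $k\geq1$. By~\ref{g:clique}, these parts and $D$ form a $K_{k+1}$ minor, so $k\leq3$. Call a face of $S$ a \emph{$D$-face} if its center is in $D$. Then
\begin{equation}\label{eq:faces}
\text{every face of $S$ with a vertex of $D$ on its boundary is a $D$-face,}\tag{$*$}
\end{equation}
because its center has a neighbor in $D$ and, by~\ref{g:center}, is not in $X$.

We give color $i$ to the vertices of $A_i$. From a vertex $v\in D\cap V(S)$, follow $T$ towards $r$ until the first vertex of $X$. That vertex lies in some $A_i$, and we give color $i$ to $v$. The vertices visited before it, including $v$, form the \emph{leg} $L(v)$. Thus $L(v)$ is the vertex set of a vertical path in $D$, all of its vertices have color $i$, and it is adjacent to $A_i$. Hence the set $B_i$ of all vertices of color $i$ is connected. The centers in $D$ stay uncolored. Every vertex on a $D$-face is colored, as it lies in $D\cup A_1\cup\dots\cup A_k$.

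\begin{claim}\label{cl:face}
Some $D$-face $F$ has all $k$ colors on its boundary. If $k=3$, then the vertices of each color are consecutive along this boundary.
\end{claim}
\begin{proof}
If $k=1$, take any $D$-face; one exists by~\eqref{eq:faces}.

If $k=2$, take a path from $A_1$ to $A_2$ whose interior is non-empty and lies in $D$. By~\ref{g:center}, its ends are not centers. After we skip the centers on this path, any two consecutive vertices lie on a common $D$-face: either we skipped a center in $D$ between them, or they are adjacent in $S$ and~\eqref{eq:faces} applies. Some two consecutive vertices have different colors, which gives $F$.

Let $k=3$, and let $N$ be the connected plane subgraph of $S^+$ induced by $B_1\cup B_2\cup B_3$. Every $D$-face is a face of $N$ and, by~\eqref{eq:faces}, no other face of $N$ is incident to a vertex of $D$. By~\ref{g:clique}, the sets $B_1,B_2,B_3$ are pairwise adjacent. So Lemma~\ref{lem:dual} applies to $B_1$ and $B_2\cup B_3$, and the resulting dual cycle contains both $B_1$--$B_2$ edges and $B_1$--$B_3$ edges. Along this cycle, the type of edge changes at least twice. Hence two distinct faces of $N$ have all three colors on their boundaries.

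Suppose that neither is a $D$-face. Then neither is incident to a vertex of $D$, so both are incident to each of $A_1,A_2,A_3$. Put the centers in $D$, with their edges, back into $N$, and in each of the two faces add a new vertex with a neighbor in each $A_i$. The graph is still planar, but $D$ and the two new vertices form a $K_{3,3}$ minor with $A_1,A_2,A_3$. This contradiction gives $F$.

Finally, the dual cycle visits $F$ only once, so exactly two edges on the boundary of $F$ leave $B_1$. Thus the vertices of color $1$ are consecutive, and the same argument applies to the other colors.
\end{proof}

Fix $F$ as in Claim~\ref{cl:face}. Renumber the parts and their colors so that $A_1,\dots,A_q$ are disjoint from $V(F)$ while $A_{q+1},\dots,A_k$ meet it, where $0\leq q\leq k$. Note that $V(F)\setminus X\subseteq D$, and that this set includes all the vertices of $F$ with colors $1,\dots,q$. We reach $A_1,\dots,A_q$ by legs and the other parts through $F$. By Property~\ref{prop:layering}, each leg has at most $m$ vertices per layer.

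\begin{enumerate}[label=\textbf{C.\arabic*},ref=C.\arabic*]
\item\label{c:one} If $q\leq1$, let $Y$ consist of $c_F$, of $V(F)\setminus X$ and, when $q=1$, of the leg of one vertex of $F$ of color~$1$. The center $c_F$ has a neighbor in each of $A_{q+1},\dots,A_k$. The leg starts on $F$, so $Y$ has at most $m+h-1\leq3m$ vertices per layer.

\item\label{c:two} If $q=2$, then by Claim~\ref{cl:face} the boundary of $F$ has an edge $t_1t_2$ whose ends have colors $1$ and $2$. When $k=3$, let $R$ be the set of internal vertices of a shortest path from $t_1$ to $A_3$ along this boundary; when $k=2$, let $R=\emptyset$. Then $R\subseteq D$ and $|R|\leq m-1$. The set $Y=L(t_1)\cup L(t_2)\cup R$ has at most $3m-1$ vertices per layer.

\item\label{c:three} If $q=3$, then by Claim~\ref{cl:face} the boundary of $F$ splits into three paths in $D$, one of each color. Let $R$ be the vertex set of a shortest one, say of color $3$, so that $|R|\leq\floor{h/3}$. Choose $t_3\in R$, and let $t_1$ and $t_2$ be the vertices of colors $1$ and $2$ next to $R$ on the boundary. The set $Y=L(t_1)\cup L(t_2)\cup L(t_3)\cup R$ has at most $3m+|R|-1\leq\ell$ vertices per layer.
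\end{enumerate}
In every case, $Y$ is a connected subset of $D$ satisfying~\ref{y:adjacent} and~\ref{y:width}. It contains a center only in Case~\ref{c:one}, where~\ref{y:center} holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family whose only part is $\{r\}$ is good. As long as $X\neq V(S^+)$, apply Lemma~\ref{lem:extend} to a component $D$ of $S^+-X$ and add $Y$ as a new part. Condition~\ref{g:center} is preserved by~\ref{y:center}. The components other than $D$ are unchanged and are not adjacent to $Y$. A new component lies inside $D$, so it is adjacent only to $Y$ and to parts adjacent to $D$. These are pairwise adjacent by~\ref{g:clique} and~\ref{y:adjacent}. Thus the family stays good, and we end with a partition $\ca R$ of $V(S^+)$. We order its parts by their time of creation.

The graph $H=S^+/\ca R$ is a minor of $S^+$, and hence it is planar. The earlier neighbors of a part $Y$ are adjacent to the component from which $Y$ was taken. By~\ref{g:clique}, they form a clique $Q_Y$ of $H$ together with $Y$. Planarity gives $|Q_Y|\leq4$, and so $\tw(H)\leq3$.

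Now let $uv$ be an edge of $G$, let $F$ be a face of $S$ with $u,v\in V(F)$, and let $Y$ be the part containing $c_F$. By~\ref{y:center}, each of $u$ and $v$ lies in $Y$ or in an earlier part. Both are neighbors of $c_F$, so their parts belong to $Q_Y$. These parts are therefore equal or adjacent in $H$.

Let $P$ be the path whose vertices are the layers, in order. By~\ref{y:width}, the vertices of each set $Y\cap W_i$, with $Y\in\ca R$, can be given distinct labels from $V(K_\ell)$. Map each vertex of $G$ to the triple consisting of its part, its layer, and its label. This map is injective and, by the previous paragraph and Property~\ref{prop:layering}, it sends edges of $\simple{G}$ to edges of $H\boxtimes P\boxtimes K_\ell$.
\end{proof}

\noindent A small change in Case~\ref{c:one} gives the second theorem of~\cite{BDHK}. Here $P^m$ is the graph on $V(P)$ in which distinct vertices are adjacent when their distance in $P$ is at most $m$.

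\begin{theorem}[Bekos et al.~{\cite[Theorem~8]{BDHK}}]\label{thm:power}
Theorem~\ref{thm:main} also holds with the product $H\boxtimes P^{\floor{h/2}}\boxtimes K_{\max(3,h-2)}$.
\end{theorem}
\begin{proof}
Suppose that $|V(F)\cap X|\leq1$ in Case~\ref{c:one}. Then $k\leq2$, so the boundary of $F$ has an edge whose ends show all $k$ colors, and at least one end lies in $D$. In this situation we instead let $Y$ be the union of the legs of the ends that lie in $D$. This set again satisfies Lemma~\ref{lem:extend}.

We now count the vertices of a part that share a value of $d$. Each leg contributes at most one, so the count is at most $2$ for the sets just defined. In what remains of Case~\ref{c:one} it is at most $|V(F)\setminus X|\leq h-2$, since the leg, if any, starts in $V(F)\setminus X$. It is at most $m+1$ in Case~\ref{c:two}, and at most $\floor{h/3}+2$ in Case~\ref{c:three}. None of these numbers exceeds $\max(3,h-2)$. Since $d$ changes by at most $m$ along an edge of $G$, we conclude as before, with $d(v)$ as the second coordinate of $v$.
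\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Given the drawing of $G$, the proof is an algorithm. Each round finds a component, colors it, and scans its faces for one with all the colors, which takes time linear in the size of $S^+$. There are at most $|V(S^+)|$ rounds, so the partition is found in time quadratic in the size of the skeleton.

Only Case~\ref{c:three} can put more than $3\floor{h/2}$ vertices of a part in one layer. We do not know whether a clique of size $3\floor{h/2}$ suffices for $h\geq6$.

\begin{thebibliography}{99}

\bibitem{Andreae}
T.~Andreae.
On a pursuit game played on graphs for which a minor is excluded.
\emph{J. Combin. Theory Ser. B}, 41:37--47, 1986.

\bibitem{BDGGMR}
M.~A. Bekos, G.~Da~Lozzo, S.~Griesbach, M.~Gronemann, F.~Montecchiani, and C.~N. Raftopoulou.
Book embeddings of nonplanar graphs with small faces in few pages.
In \emph{SoCG 2020}, volume 164 of \emph{LIPIcs}, pages 16:1--16:17, 2020.

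\bibitem{BDHK}
M.~A. Bekos, G.~Da~Lozzo, P.~Hlin\v{e}n\'y, and M.~Kaufmann.
Graph product structure for $h$-framed graphs.
\emph{Electron. J. Combin.}, 31(4):P4.56, 2024. arXiv:2204.11495.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, volume 173 of \emph{Graduate Texts in Mathematics}.
Springer, 5th edition, 2017.

\bibitem{DHHW}
M.~Distel, R.~Hickingbotham, T.~Huynh, and D.~R. Wood.
Improved product structure for graphs on surfaces.
\emph{Discrete Math. Theor. Comput. Sci.}, 24(2):\#6, 2022. arXiv:2112.10025.

\bibitem{DHSW}
M.~Distel, R.~Hickingbotham, M.~T. Seweryn, and D.~R. Wood.
Powers of planar graphs, product structure, and blocking partitions.
arXiv:2308.06995, 2023.

\bibitem{DEGJMM}
V.~Dujmovi\'c, L.~Esperet, C.~Gavoille, G.~Joret, P.~Micek, and P.~Morin.
Adjacency labelling for planar graphs (and beyond).
\emph{J. ACM}, 68(6):\#42, 2021.

\bibitem{DEJWW}
V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, and D.~R. Wood.
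Planar graphs have bounded nonrepetitive chromatic number.
\emph{Adv. Comb.}, \#5, 2020.

\bibitem{DJMMUW}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):\#22, 2020. arXiv:1904.04791.

\bibitem{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Graph product structure for non-minor-closed classes.
\emph{J. Combin. Theory Ser. B}, 162:34--67, 2023. arXiv:1907.05168.

\bibitem{HOQRS}
J.~van~den Heuvel, P.~Ossona~de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.}, 66:129--144, 2017. arXiv:1602.09052.

\bibitem{PS}
M.~Pilipczuk and S.~Siebertz.
Polynomial bounds for centered colorings on proper minor-closed graph classes.
\emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.

\bibitem{RS}
B.~Reed and P.~Seymour.
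Fractional colouring and Hadwiger's conjecture.
\emph{J. Combin. Theory Ser. B}, 74:147--152, 1998.

\end{thebibliography}

\end{document}
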